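\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{patterns}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hyp}{\mathcal{H}^{\rm hyp}(4)}
\newcommand{\Odd}{\mathcal{H}^{\rm odd}(4)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{A short proof that orbits in $\Hyp$ are closed or dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Wright that every $\GL^+(2,\R)$-orbit in $\Hyp$ is closed or dense. The proof uses no list of cylinder diagrams and no degenerations. Since the number of horizontal saddle connections on a periodic surface is five, any orbit closure of dimension at least four contains a surface with one particular L-shaped configuration, and this configuration displays five independent tangent vectors.
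\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The flat geometry of a translation surface is largely governed by the closure of its $\GL^+(2,\R)$-orbit. In genus two these closures were classified by McMullen \cite{McM07}. In every genus they are linear in period coordinates, by the work of Eskin-Mirzakhani and Eskin-Mirzakhani-Mohammadi \cite{EM18,EMM15}, and the problem is to decide which linear subspaces occur.

The smallest stratum in genus three is $\mathcal{H}(4)$, which parametrizes holomorphic one-forms with a single zero. It has two connected components, $\Hyp$ and $\Odd$, and the first consists of the forms on hyperelliptic curves \cite{KZ03}.

\subsection{Statement of result}
We give a new proof of the following theorem of \cite{NW14}.

\begin{Theorem}[Nguyen-Wright]\label{th:main}
Every $\GL^+(2,\R)$-orbit in $\Hyp$ is closed or dense in $\Hyp$.
\end{Theorem}

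We quote four general results, Theorems \ref{th:EMM}, \ref{th:AEM}, \ref{th:CD} and \ref{th:rank} below. All four are also inputs to \cite{NW14}. Everything else is proved here, and the main argument is contained in Section \ref{sec:main}.

\subsection{Earlier proofs}
The task is to exclude orbit closures of dimension four. Nguyen and Wright list the five cylinder diagrams of $\Hyp$, use the two-cylinder diagrams to produce a surface with three cylinders, and then eliminate five ways in which two of these three cylinders might be forced to stay parallel.

The theorem also follows from two broader results of Apisa: the classification of higher rank orbit closures in all hyperelliptic components \cite{Api18}, and a short proof of the classification in all of genus three \cite{Api24}, whose method Saldin and Yang have extended to $\mathcal{H}(6)$ \cite{SY26}. The proof in \cite{Api24} passes to the boundary of the orbit closure and relies on classification theorems from \cite{AW23} and \cite{Api21}.

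The present argument is closest to \cite{NW14}, and borrows from it. Lemma \ref{lm:cross} is a weak form of the cylinder proportion result \cite[Proposition 3.2]{NW14}. Shearing two adjacent cylinders to create a transverse one is a basic move there and in \cite{Api18}. The device of making two saddle connections equally long, so as to obtain our cylinder $E$, comes from Case 3 of the final proof in \cite{NW14}. What is new is that this one construction suffices. By counting the saddle connections that separate inequivalent cylinders, we show that $E$ can be built whatever the diagram, and that it can always be deformed on its own. A triangular matrix then finishes the proof.

\section{Fundamental results}

\subsection{Period coordinates}
Let $(M,\omega)\in\Hyp$. As $\omega$ has only one zero, every saddle connection is a closed curve, and the class $[\omega]\in H^1(M,\C)\simeq\C^6$ is a local coordinate on $\Hyp$. We write $\tau$ for the hyperelliptic involution. It satisfies $\tau^*\omega=-\omega$ and acts by $-1$ on $H_1(M,\R)$.

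\subsection{Saddle connections and cylinders}
Cylinders are open and maximal, so distinct parallel cylinders are disjoint. We denote by $\gamma_C$ a core curve of the cylinder $C$, and by $h_C$ its height. When we say that a cylinder meets or contains a saddle connection, the endpoints of the latter are disregarded. Two cylinders \emph{cross} if they intersect and are not parallel. This happens exactly when their core curves have nonzero algebraic intersection number, because all intersections of two oriented closed geodesics have the same sign. A surface is \emph{horizontally periodic} if it is the union of the closures of its horizontal cylinders.

\subsection{Affine invariant submanifolds}
An \emph{affine invariant submanifold} $\cN$ of $\Hyp$ is a connected, properly immersed manifold that is given locally in period coordinates by $T\otimes\C$, for a subspace $T\subset H^1(M,\R)$. Thus $\dim_\C\cN=\dim_\R T$, the space $T$ is locally constant on $\cN$, and $[\Re\omega]\in T$. We state the quoted theorems for $\Hyp$ only.

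\begin{Theorem}[Eskin-Mirzakhani-Mohammadi {\cite[Theorem 2.1]{EMM15}}]\label{th:EMM}
The closure of any $\GL^+(2,\R)$-orbit is an affine invariant submanifold.
\end{Theorem}

\begin{Theorem}[Avila-Eskin-M\"oller \cite{AEM17}]\label{th:AEM}
The subspace $T$ is symplectic for the intersection form. In particular $\dim_\C\cN$ is even.
\end{Theorem}

\section{General cylinder deformation results}

\subsection{Cylinder deformations}
Two cylinders on a surface in $\cN$ are \emph{equivalent} (or $\cN$-parallel) if they are parallel on all nearby surfaces in $\cN$. This means that their core curves define proportional, and necessarily nonzero, linear functionals on $T$. An equivalence class of cylinders will be called a \emph{class}, and a cylinder that is alone in its class is \emph{free}. Given a class $\cC$, orient its core curves in the same direction and put
$$\eta_\cC=\sum_{C\in\cC}h_C\,\langle\gamma_C,\cdot\,\rangle\in H^1(M,\R),$$
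where $\langle\cdot,\cdot\rangle$ is the intersection pairing.

\begin{Theorem}[Cylinder Deformation Theorem, Wright {\cite[Sections 2, 4 and 5]{Wri15}}]\label{th:CD}
Let $\cC$ be a class on $(M,\omega)\in\cN$, and let $A\in\GL^+(2,\R)$ fix the vectors parallel to its core curves. The surface obtained by applying $A$ to the cylinders of $\cC$, and leaving the rest of $M$ unchanged, lies in $\cN$. In period coordinates this deformation adds a multiple of $\eta_\cC$ to $[\omega]$, and $\eta_\cC\in T$.
\end{Theorem}

\begin{Lemma}\label{lm:cross}
Let $C$ and $C'$ be equivalent cylinders. If $C$ crosses a member of a class $\cD$, then so does $C'$.
\end{Lemma}

\begin{proof}
No two terms of the sum $\eta_\cD(\gamma_C)$ have opposite signs, so $C$ crosses a member of $\cD$ if and only if $\eta_\cD(\gamma_C)\neq0$. The same holds for $C'$. Now $\eta_\cD\in T$, and $\gamma_C$ and $\gamma_{C'}$ are nonzero multiples of each other as functionals on $T$.
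\end{proof}

\subsection{Finding inequivalent cylinders}

\begin{Theorem}[Wright {\cite[Theorem 1.10]{Wri15}}]\label{th:rank}
If $\dim_\C\cN=2k$, then $\cN$ contains a horizontally periodic surface whose horizontal core curves span a $k$-dimensional subspace of $T^*$.
\end{Theorem}

When $k\geq2$, this surface has two inequivalent horizontal cylinders. We need nothing more about it.

\section{Cylinder decompositions in $\Hyp$}

The zero of $\omega$ has cone angle $10\pi$, so a horizontally periodic surface in $\Hyp$ has exactly five horizontal saddle connections. We orient these, and the horizontal core curves, from left to right. The next lemma is well known; compare \cite[Section 4]{NW14}.

\begin{Lemma}\label{lm:tau}
Let $(M,\omega)\in\Hyp$ be horizontally periodic.
\begin{itemize}
\item[(a)] The involution $\tau$ preserves each horizontal cylinder. It exchanges the top and bottom boundaries and reverses the left-to-right order of their saddle connections.
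\item[(b)] A horizontal saddle connection is $\tau$-invariant if and only if the same cylinder lies above and below it.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\tau$ reverses directions and acts by $-1$ on homology, any horizontal closed curve is homologous to its image, when both are oriented from left to right.

A saddle connection running inside a horizontal cylinder $C$ from bottom to top is a closed curve that meets $\gamma_C$ once and misses all other horizontal cylinders. Hence no other horizontal core curve is homologous to $\gamma_C$, and $\tau C=C$. As $\tau$ is locally a rotation by $\pi$, this proves (a), and also the ``only if'' part of (b).

If $C$ lies on both sides of $s$, then a segment in $C$ joining the midpoints of the two copies of $s$ is a closed curve that crosses $s$ once and misses the other horizontal saddle connections. So none of them is homologous to $s$, and $\tau s=s$.
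\end{proof}

\section{Submanifolds of dimension at least $4$}\label{sec:main}

Let $\cN\subset\Hyp$ be an affine invariant submanifold. Until the proof of Theorem \ref{th:main}, we assume that $(M,\omega)\in\cN$ is horizontally periodic and has at least two classes of horizontal cylinders.

Call a horizontal saddle connection \emph{mixed} if the cylinders above and below it are inequivalent, and \emph{pure} otherwise. Since $M$ remains connected when the zero is removed, there is a mixed saddle connection. By Lemma \ref{lm:tau}, $\tau$ permutes the mixed ones and fixes none of them. Therefore \emph{either two or four of the five horizontal saddle connections are mixed}.

We will use Theorem \ref{th:CD} in two ways: to \emph{shear} a horizontal class, and to \emph{widen} a non-horizontal class by a factor $t>0$, which means taking for $A$ the matrix that fixes the core direction and multiplies horizontal vectors by $t$. Both operations preserve the form $\Im\omega$, hence the horizontal cylinders and the pattern in which they are glued. They follow straight lines in period coordinates along which $T$ is constant, so they also preserve the horizontal classes. We keep the same notation on the deformed surface.

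\begin{Lemma}\label{lm:free}
A non-horizontal cylinder $Z$ is free in each of the following situations:
\begin{itemize}
\item[(a)] $Z$ contains every mixed saddle connection;
\item[(b)] $Z$ contains every pure saddle connection and meets no mixed one.
\end{itemize}
\end{Lemma}

\begin{proof}
A non-horizontal cylinder meets a mixed saddle connection exactly when it crosses members of at least two horizontal classes. By Lemma \ref{lm:cross}, this property depends only on the class of the cylinder.

Suppose that $Z'\neq Z$ is equivalent to $Z$, and hence disjoint from it. In (a), $Z$ has the property and $Z'$ does not, which is impossible. In (b), $Z$ lacks the property, so $Z'$ meets no mixed saddle connection. It meets no pure one either. This is absurd, since the core curve of $Z'$ must leave each horizontal cylinder it enters.
\end{proof}

\begin{Lemma}\label{lm:pair}
The top boundary of some horizontal cylinder contains two consecutive saddle connections, one mixed and the other $\tau$-invariant.
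\end{Lemma}

\begin{proof}
We first show that every pure saddle connection is $\tau$-invariant. This is clear if there is only one. Otherwise there are just two mixed saddle connections, $a$ and $\tau a$. Let $X$ be the cylinder below $a$ and $Y$ the cylinder above it, so that $\tau a$ lies on the bottom of $X$ and on the top of $Y$. Shear the class of $X$ until $a$ is directly above $\tau a$ in $X$, and the class of $Y$ until $\tau a$ is directly above $a$ in $Y$. The two rectangles between $a$ and $\tau a$ form a vertical cylinder, which is free by Lemma \ref{lm:free}(a). The only horizontal cylinders it crosses are $X$ and $Y$, and these are inequivalent, so both are free by Lemma \ref{lm:cross}.

It follows that a pure saddle connection on the boundary of $X$ or $Y$ has the same cylinder on both sides. Thus no third horizontal cylinder borders $X$ or $Y$, and by connectedness there is no third one. The claim now follows from Lemma \ref{lm:tau}(b).

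Consider now the cylinder below some pure saddle connection. If its whole top boundary were pure, then by the claim its top would be glued to its bottom, and it would be the only horizontal cylinder. So its top boundary contains both pure and mixed saddle connections, and somewhere the two kinds are consecutive.
\end{proof}

\begin{Proposition}\label{pr:five}
We have $\dim_\C\cN\geq5$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lm:pair}, there is a horizontal cylinder $X$ whose top boundary contains a mixed saddle connection $a$ next to a $\tau$-invariant one $c$. We assume that $a$ is to the left of $c$; for the other order, exchange left and right throughout. By Lemma \ref{lm:tau}, the bottom of $X$ contains $c$ followed by $\tau a$. Let $Y$ be the cylinder above $a$, and let $\cX\neq\cY$ be the classes of $X$ and $Y$.

\medskip
\noindent\textbf{Step 1: an L-shaped configuration.}
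Any parallelogram in $X$ with $c$ as its top and bottom sides closes up to a cylinder. By Lemma \ref{lm:cross}, the only horizontal cylinders crossed by the members of its class are in $\cX$, so
\begin{equation}\label{eq:miss}
\text{every member of the class of such a cylinder is disjoint from $a$.}
\end{equation}
Widening this class by $t$ multiplies the length of $c$ by $t$ and does not change the length of $a$. We may therefore assume that $a$ and $c$ have the same length.

Next shear $\cX$ until the segment $a\cup c$ is directly above $c\cup\tau a$ in $X$, and call $R$ the rectangle between them. Shear $\cY$ until $\tau a$ is directly above $a$ in $Y$. The result is shown in Figure \ref{fig:L}. A vertical line starting on $c$ travels up the left half of $R$ to $a$, through $Y$ to $\tau a$, and up the right half of $R$ to its starting point. These lines form a vertical cylinder $E$, which contains $a$, $\tau a$ and $c$, crosses each of them once, and meets no other horizontal saddle connection. Let $D$ be the cylinder given by the parallelogram in $R$ between the two copies of $c$, and let $\cD$ be its class. Then $D$ crosses $E$ and lies in the closure of $E$.

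\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[gray!25] (0,0) -- (4,0) -- (4,2) -- (2,2) -- (2,4) -- (0,4) -- cycle;
\fill[pattern=dots] (0,0) -- (2,0) -- (4,2) -- (2,2) -- cycle;
\draw (0,0) -- (4,0) -- (4,2) -- (2,2) -- (2,4) -- (0,4) -- cycle;
\draw (0,2) -- (2,2) (0,0) -- (2,2) (2,0) -- (4,2);
\draw[dashed] (4,0) -- (7,0) -- (7,2) -- (4,2);
\draw[dashed] (0,2) -- (-3,2) -- (-3,4) -- (0,4);
\foreach \p in {(0,0),(2,0),(4,0),(0,2),(2,2),(4,2),(0,4),(2,4)}
  \filldraw[fill=white] \p circle (2pt);
\node[below] at (1,0) {$c$};
\node[below] at (3,0) {$\tau a$};
\node[above] at (1,2) {$a$};
\node[above] at (3,2) {$c$};
\node[above] at (1,4) {$\tau a$};
\node at (1,3.2) {$E$};
\node[fill=gray!25,inner sep=1.5pt] at (2,1) {$D$};
\node at (5.5,1) {$X$};
\node at (-1.5,3) {$Y$};
\end{tikzpicture}
\caption{The cylinder $E$ is shaded and $D$ is dotted. The dashed boxes are the remaining parts of $X$ and $Y$, which may be empty. Their gluings, and any further horizontal cylinders, play no role.}
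\label{fig:L}
\end{figure}

\medskip
\noindent\textbf{Step 2: $E$ is free.}
If there are two mixed saddle connections, they are $a$ and $\tau a$, and Lemma \ref{lm:free}(a) applies. If there are four, then $c$ is the only pure one, so $D$ is free by Lemma \ref{lm:free}(b). By Lemma \ref{lm:cross}, a cylinder equivalent to $E$ then crosses $D$. Being open, it meets $E$, and so it equals $E$.

\medskip
\noindent\textbf{Step 3: five independent vectors.}
By Step 2 and Theorem \ref{th:CD}, the space $T$ contains $\eta_\cD$, $[\Re\omega]$, $\eta_{\{E\}}$, $\eta_\cX$ and $\eta_\cY$. Let $b$ be one of the two horizontal saddle connections other than $a$, $\tau a$ and $c$. Let $x$ and $y$ be saddle connections running from bottom to top inside $X$ and $Y$ respectively. Evaluating the five vectors on five homology classes gives
$$
\begin{array}{c|ccccc}
 & c-a & b & a & x & y\\ \hline
\eta_\cD      & \neq0 & * & * & * & *\\
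{[\Re\omega]} & 0 & \neq0 & * & * & *\\
\eta_{\{E\}}  & 0 & 0 & \neq0 & * & *\\
\eta_\cX      & 0 & 0 & 0 & \neq0 & *\\
\eta_\cY      & 0 & 0 & 0 & 0 & \neq0
\end{array}
$$
For the first row, $c$ crosses $D$, while $a$ misses $\cD$ by \eqref{eq:miss}. For the second, $a$ and $c$ have equal length. For the third, $\gamma_E$ crosses $a$ and $c$ once each and misses $b$. For the last two, horizontal saddle connections miss all horizontal cylinders, $x$ meets only $X$, and $y$ meets only $Y$. The matrix is invertible, so $\dim_\R T\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\cN$ be the closure of an orbit. By Theorems \ref{th:EMM} and \ref{th:AEM}, it is an affine invariant submanifold of complex dimension $2$, $4$ or $6$. If the dimension is $2$, then every orbit in $\cN$ is open in $\cN$, so $\cN$ is a single orbit and this orbit is closed. Otherwise Theorem \ref{th:rank} provides a horizontally periodic surface in $\cN$ with two inequivalent horizontal cylinders, and Proposition \ref{pr:five} forces $\dim_\C\cN=6$. Then $\cN$ is open and closed in the connected space $\Hyp$, so the orbit is dense.
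\end{proof}

\end{document}
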